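# Equivalence of the low density limit and the semiclassical collision model beyond the Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system in a dilute gas can be described by the fully quantum master equation of the low density limit, or by a collision model in which the gas particles follow straight classical lines. The two are known to agree at high temperature for degenerate levels, spherical product interactions and weak collisions. We compare them without expanding in the interaction. For every smooth operator-valued potential of range $d$ and strength $U_0$, the generators differ in diamond norm by at most $Cnd^3U_0^2/(\hbar k_BT)$, where $n$ is the gas density and $C$ is an absolute constant. The bound holds for all temperatures, couplings and internal Hamiltonians, and its order is optimal. It extends the range of equivalence from $U_0\ll (k_BT)^{1/2}(\hbar^2/md^2)^{1/2}$ to $U_0\ll (k_BT)^{3/4}(\hbar^2/md^2)^{1/4}$, and the exponent $3/4$ cannot be increased. For degenerate levels we find the leading difference between the generators and characterize the product interactions for which equivalence persists in the whole range $U_0\ll k_BT$.

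## I. Introduction

A quantum system kept in a dilute gas loses coherence through collisions. Two kinds of master equation describe this process. In the *low density limit* (LDL), the motion of the gas particles is quantum, and the generator is built from the exact one-particle scattering matrix [1,2]. In the semiclassical *collision model* (CM), each particle follows a classical trajectory and switches on a time-dependent interaction between the internal degrees of freedom [3,4]. The former requires solving a multichannel scattering problem, and the latter only an ordinary differential equation. It is therefore useful to know when one may replace the other.

Filippov, Semin, and Pechen [5] studied this question for degenerate internal levels and an interaction $F\otimes U(|\mathbf x|)$ of range $d$ and strength $U_0$. They used the first Born approximation in the LDL and a second-order (stroboscopic) expansion in the CM. They showed that the resulting generators agree as $T\to\infty$ and obtained the conditions

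$$
nd^3\ll1,\qquad k_BT\gg E_d,\qquad U_0\ll (k_BT)^{1/2}E_d^{1/2},\qquad E_d=\frac{\hbar^2}{md^2}. \tag{1}
$$

The last condition says that a single collision barely changes the internal state. It excludes the strong collisions for which the LDL was designed.

Later work connected scattering with collision models in one dimension [6,7]. In particular, Ref. [6] obtains a unitary collision from a fast wave packet by a semiclassical argument, for a product interaction and slow internal dynamics. A three-dimensional scattering master equation with inelastic channels was studied in Ref. [8]. To our knowledge, no nonperturbative bound on the distance between the two generators is available.

In scattering theory, straight trajectories correspond to Glauber's eikonal approximation [9], whose corrections were computed by Wallace [10]. For scalar potentials, Yafaev proved eikonal asymptotics of the cross section and the forward amplitude, including couplings that grow almost as fast as the energy [11]. Those results concern a single scalar potential at high energy. A generator also involves noncommuting interactions, inelastic channels, and the slow particles of the Maxwell distribution.

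Our main result (Theorem 1) is

$$
\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}\|_\diamond\le C\,\frac{nd^3U_0^2}{\hbar k_BT}. \tag{2}
$$

It requires no weak coupling, degeneracy, spherical symmetry or product form. It replaces the last condition in Eq. (1) by

$$
U_0\ll (k_BT)^{3/4}E_d^{1/4}. \tag{3}
$$

Theorem 2 gives the leading difference between the generators. Theorem 3 shows that the exponent $3/4$ is optimal, and determines when condition (3) can be relaxed to $U_0\ll k_BT$. The proofs use two classical ideas: energy averaging, as in the cross-section bounds of Enss and Simon [12], and an adjoint trial function, as in Kohn's variational principle [13].

In Sec. II we express the LDL generator through scattering states and estimate thermal averages. In Sec. III we treat the collision model at arbitrary coupling. Section IV compares the two, and Sec. V concludes.

## II. The fully quantum model in the low density limit

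### A. Master equation

Let $H_S=\sum_k\epsilon_k|k\rangle\langle k|$ and $H_\lambda=\sum_j\lambda_j|j\rangle\langle j|$ be the internal Hamiltonians of the system and of a gas particle, both finite dimensional. The particles have mass $m$, density $n$, internal state $\sigma=\sum_j\mu_j|j\rangle\langle j|$, and Maxwell momentum distribution $f(p)$ at temperature $T$. The interaction $V(\mathbf x)$ is a Hermitian operator on the joint internal space. Except in Sec. IV D, we assume

$$
V\in C^3,\qquad V(\mathbf x)=0\ \text{ for }|\mathbf x|\ge d,\qquad d^{|\alpha|}\|\partial^\alpha V(\mathbf x)\|\le U_0\ \text{ for }|\alpha|\le3. \tag{4}
$$

With $v_T=\sqrt{k_BT/m}$, define

$$
\kappa=\frac{mv_Td}{\hbar},\qquad g=\frac{U_0d}{\hbar v_T},\qquad \Gamma_0=nd^2v_T. \tag{5}
$$

Here $\kappa$ is the range in thermal wavelengths, $g$ is the typical phase acquired in a collision, and $\Gamma_0$ is the geometric collision rate. The Born condition in Eq. (1) is $g\ll1$.

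We calculate in units $\hbar=m=d=k_B=1$ and write $U$ for $U_0$ in these units. Thus $\kappa=\sqrt T$ and $g=U/\sqrt T$. Constants $C$ are absolute, except that they may depend on the shape of the potential when a fixed shape is considered.

The LDL equation reads $\dot\varrho=-i[H_S,\varrho]+\mathcal L^{\rm LDL}[\varrho]$, where [1,5]

$$
\begin{aligned}
\mathcal L^{\rm LDL}[\varrho]={}&-i(2\pi)^3n\sum_j\mu_j\int d^3p\,f(p)\,\big[\operatorname{Re}\mathsf T_0(j,\mathbf p;j,\mathbf p),\varrho\big]\\
&+(2\pi)^4n\sum_{\epsilon,i,j}\mu_j\iint d^3p\,d^3q\,f(p)\,
\delta\Big(\tfrac{q^2}2+\lambda_i-\tfrac{p^2}2-\lambda_j+\epsilon\Big)
\Big(\mathsf T_\epsilon\varrho\mathsf T_\epsilon^\dagger-\tfrac12\{\mathsf T_\epsilon^\dagger\mathsf T_\epsilon,\varrho\}\Big).
\end{aligned} \tag{6}
$$

The operator $\mathsf T_\epsilon=\mathsf T_\epsilon(i,\mathbf q;j,\mathbf p)$ is the part of the exact on-shell $T$-matrix that changes the system energy by $\epsilon$. The symbols $\operatorname{Re}$ and $\operatorname{Im}$ denote Hermitian real and imaginary parts. As in Ref. [5], we take Eq. (6) as the starting point.

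### B. The generator in terms of scattering states

The diamond norm is the largest trace norm of the output when the input may be entangled with a reference system. A standard covariance argument restricts the inputs that need to be considered.

**Lemma 1.** *Let $\Delta$ preserve Hermiticity and commute with the free evolution of the system. There are a reference Hamiltonian $H_R$, a unit vector $\xi_0$, and a Hermitian $X$ with $\|X\|\le1$ such that*

$$
\|\Delta\|_\diamond=\operatorname{tr}\big[X(\Delta\otimes{\rm id})(|\xi_0\rangle\langle\xi_0|)\big],\qquad (H_S+H_R)\xi_0=0,\qquad [X,H_S+H_R]=0.
$$

*Proof.* Let $N(\varrho)$ be the trace norm of $\Delta\otimes{\rm id}$ applied to a purification of $\varrho$. Then $\|\Delta\|_\diamond=\max N(\varrho)$ [14].

The function $N$ is concave. Indeed, a mixture of purifications, labeled by orthogonal states of an extra register, extends the corresponding mixture of states. It is therefore obtained from a purification of that mixture by a channel on the reference, which cannot increase the trace norm.

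Since $N$ is also continuous and invariant under the free evolution, the time average of a maximizer is a maximizer. Write it as $\sum_kc_k^2|k\rangle\langle k|$ in a suitable eigenbasis of $H_S$. Take $\xi_0=\sum_kc_k|k\rangle|k\rangle$ and $H_R=-\sum_k\epsilon_k|k\rangle\langle k|$. The output commutes with $H_S+H_R$, and we take $X$ to be its sign. ∎

Fix such $\xi_0$ and $X$, and an incoming internal state $|j\rangle$. Put

$$
\xi=\xi_0\otimes|j\rangle,\qquad h=H_S+H_R+H_\lambda-\lambda_j,\qquad K=i[V,X]. \tag{7}
$$

Then $h\xi=0$ and $[h,X]=0$. The eigenspaces of $h$ are the scattering channels. Let

$$
H_0=-\tfrac12\nabla^2+h,\qquad H=H_0+V,\qquad E=p^2/2,
$$

and denote the resolvents of $H_0$ and $H$ at $E+i0$ by $R_0$ and $R=(H-E-i0)^{-1}$. The plane wave $\varphi_0=e^{i\mathbf p\cdot\mathbf x}\xi$ generates the scattering state $\psi=\varphi_0-RV\varphi_0$. Scalar products include integration over $\mathbf x$ and are antilinear in the first argument.

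The generator has the commutator form familiar from kinetic theory [15]:

$$
\operatorname{tr}\big[X(\mathcal L^{\rm LDL}\otimes{\rm id})(|\xi_0\rangle\langle\xi_0|)\big]
=n\sum_j\mu_j\int d^3p\,f(p)\,J^{\rm LDL},\qquad J^{\rm LDL}=\langle\psi,K\psi\rangle. \tag{8}
$$

To verify it, insert $\psi=\varphi_0-R_0V\psi$ into $J^{\rm LDL}=-2\operatorname{Im}\langle V\psi,X\psi\rangle$. Since $X$ commutes with $R_0$,

$$
J^{\rm LDL}=2\operatorname{Im}\langle X\varphi_0,V\psi\rangle+2\pi\langle V\psi,X\delta(H_0-E)V\psi\rangle. \tag{9}
$$

The second term is the jump term of Eq. (6). Different values of $\epsilon$ do not interfere, because $X$ commutes with $H_S+H_R$. In the first term, the Hermitian part of the forward $T$-matrix gives the Lamb shift. Its anti-Hermitian part gives the anticommutator by the optical theorem, which is Eq. (9) with $X=1$ and arbitrary $\xi\in\ker h$.

### C. Averaging over the speed of gas particles

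At strong coupling, $R$ can be very large near resonances. Its thermal average, however, obeys a bound independent of $V$.

In the channel $h=\omega$, the kernel of $R_0$ is

$$
\frac{e^{ip_\omega|\mathbf x-\mathbf x'|}}{2\pi|\mathbf x-\mathbf x'|},\qquad p_\omega=\sqrt{p^2-2\omega}, \tag{10}
$$

with $\operatorname{Im}p_\omega>0$ in closed channels. This kernel is entire in $p_\omega$. By the analytic Fredholm theorem [16], the resolvent of $H$ between spatial cutoffs is meromorphic near each real energy $E_0$. At a threshold, the local variable is $(E-E_0)^{1/2}$. Hence $R$ exists except at isolated energies. Self-adjointness limits the singularities to

$$
(H-E-i\eta)^{-1}=\frac{P}{E_0-E-i\eta}+O\big(|E+i\eta-E_0|^{-1/2}\big), \tag{11}
$$

where $P$ is the eigenprojection at $E_0$, possibly zero. If $\varphi-\varphi_0$ has compact support, then $\psi=\varphi-R(H-E)\varphi$ at every nonexceptional energy.

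Call a compactly supported source $a=(H-E)\varphi$ *regular* if, outside a bounded set, $\varphi$ takes values in channels with $\omega\le E/2$. By Rellich's lemma, the open-channel components of an eigenfunction $\Psi$ at $E_0$ vanish outside the unit ball. For $E$ near $E_0>0$ we therefore have $\langle\Psi,a\rangle=(E_0-E)\langle\Psi,\varphi\rangle$, with the last integral over a bounded set. Thus $Pa=O(|E-E_0|)$. On regular sources, Eq. (11) has an integrable majorant independent of $\eta$, so the limit $\eta\to0$ commutes with energy integration.

Fix the direction of $\mathbf p$ and put $\ell=1+1/p$. Let $\theta(p)$ be a smooth cutoff with $0\le\theta\le1$ and $|\theta'|\le C\ell$. We write $Q=O_{\rm av}(B)$ if

$$
\Big|\int\theta^2f\,p^2Q\,dp\Big|\le C\int f_*\,p^2B\,dp,\qquad f_*=T^{-3/2}e^{-p^2/16T}. \tag{12}
$$

The last integral runs over those $p$ for which $[p/2,2p]$ meets the support of $\theta$. For a vector depending on $p$, the notation $a\prec A$ means

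$$
\|a\|+\ell^{-1}\|\partial_pa\|\le CA\quad\text{on the support of }\theta.
$$

All majorants used below change by at most a bounded factor when $p$ is doubled.

**Lemma 2.** *Let $a_1\prec A_1$ and $a_2\prec A_2$ in $L^2$ have compact spatial supports, and let $a_2$ be regular. Then*

$$
\langle a_1,Ra_2\rangle=O_{\rm av}(A_1A_2\ell/p),\qquad
\langle Ra_2,KRa_2\rangle=O_{\rm av}(A_2^2\ell/p). \tag{13}
$$

*Proof.* First suppose that $a_1$ and $a_2$ vanish outside an energy interval of length $\Lambda$. Write $a_i(E)=\int e^{-iEt}\hat a_i(t)\,dt$ and use $(H-E-i\eta)^{-1}=i\int_0^\infty e^{-i(H-E)t-\eta t}dt$. Unitarity gives

$$
\Big|\int\langle a_1,(H-E-i\eta)^{-1}a_2\rangle\,dE\Big|
\le2\pi\|\hat a_1\|_{L^1}\|\hat a_2\|_{L^1}
\le2\pi\Lambda^2\sup\|\partial_Ea_1\|\,\sup\|\partial_Ea_2\|. \tag{14}
$$

The last step is the Cauchy–Schwarz inequality with weight $1+\Lambda^2t^2$, followed by Plancherel's theorem. We may now let $\eta\to0$.

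Choose a partition $\sum_l\vartheta_l^2(p)=1$ with bounded overlap and $|\vartheta_l'|\le C\ell$. Take its supports to be intervals of length comparable to $1/\ell$, on which $p$ varies by at most a factor of two. Apply Eq. (14) to $\vartheta_l\theta fp\,a_1$ and $\vartheta_l\theta a_2$, with $dE=p\,dp$. On each interval $\sup(f+|f'|/\ell)\le C\inf f_*$, so the interval contributes at most $Cf_*pA_1A_2$. Summation gives the first estimate.

For the second, put $\phi=(H-E-i\eta)^{-1}a_2$. Since $K=i[H,X]$,

$$
\langle\phi,K\phi\rangle=-2\operatorname{Im}\langle Xa_2,\phi\rangle+2\eta\langle\phi,X\phi\rangle.
$$

The modulus of the last term is at most $2\eta\|\phi\|^2=2\operatorname{Im}\langle a_2,\phi\rangle$. Let $\eta\to0$ and apply the first estimate to both terms. ∎

As a first application, take $\varphi=[1-\chi_0(\mathbf x/\ell)]\varphi_0$, where $\chi_0$ is smooth, compactly supported, and equal to one on the unit ball. The source $a=(H-E)\varphi$ is regular and does not involve $V$. It satisfies $a\prec(p/\ell+\ell^{-2})\ell^{3/2}\le2p\ell^{1/2}$. On the unit ball $\psi=-Ra$, so Lemma 2 gives

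$$
J^{\rm LDL}=O_{\rm av}(p\ell^2) \tag{15}
$$

at every coupling strength.

## III. Semiclassical collision model

### A. Collisions of arbitrary strength

A particle with impact parameter $\mathbf b\perp\mathbf p$ produces the unitary transformation

$$
S=\mathcal T\exp\Big[-i\int dt\;e^{i(H_S+H_\lambda)t}\,V(\mathbf b+\mathbf pt)\,e^{-i(H_S+H_\lambda)t}\Big].
$$

Such particles arrive at the rate $npf(p)\,d^3p\,d^2b$. Hence

$$
\mathcal L^{\rm CM}=n\int d^3p\,f(p)\,p\int d^2b\;(\overline{\mathcal E}-{\rm id}),\qquad
\mathcal E[\varrho]=\operatorname{tr}_\lambda\big[S(\varrho\otimes\sigma)S^\dagger\big]. \tag{16}
$$

The bar is the average over the arrival time, that is, the long-time average of $\varrho\mapsto e^{iH_St}\mathcal E[e^{-iH_St}\varrho e^{iH_St}]e^{-iH_St}$.

This is the classical-path generator of Anderson's impact theory [3]. For degenerate levels and a product interaction, its second-order expansion is the collision generator of Ref. [5]. We keep all orders. Both generators (6) and (16) commute with the free evolution, so Lemma 1 applies to their difference.

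### B. Evolution along a trajectory

Write $\mathbf x=(\mathbf b,z)$ with $z$ along $\mathbf p$. The internal state along the line solves

$$
Dw=0,\qquad D=-ip\,\partial_z+h+V,\qquad w=\xi\ \text{ for }z\le-1. \tag{17}
$$

For $z\ge1$ it equals $e^{-ihz/p}S\xi$. Also, $p\,\partial_z(w^\dagger Xw)=w^\dagger Kw$. The time average in Eq. (16) has no effect on the invariant pair $\xi_0,X$. Therefore Eq. (8) holds for the CM with

$$
J^{\rm CM}=p\int d^2b\;\xi^\dagger(S^\dagger XS-X)\xi=\langle w,Kw\rangle,\qquad |J^{\rm CM}|\le2\pi p. \tag{18}
$$

We also need an adjoint solution. Let $\tilde w$ solve $D\tilde w=0$ with $\tilde w=Xw$ for $z\ge1$, and set $Y=Xw-\tilde w$. Then

$$
DY=[V,X]w,\qquad Y=0\ \text{ for }z\ge1. \tag{19}
$$

Both $w-\xi$ and $Y$ vanish for $|\mathbf b|\ge1$.

**Lemma 3.** *Put $\gamma=U/p$, and let $Z$ be $w-\xi$ or $Y$. For $|z|\le3$, with constants independent of $h$,*

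$$
\begin{aligned}
\|Z\|&\le C\min(1,\gamma),\\
\|\partial^\alpha Z\|&\le C\gamma(1+\gamma)^{|\alpha|-1}&&(1\le|\alpha|\le3),\\
\|\partial_p\partial^\alpha Z\|&\le C\gamma(1+\gamma)^{|\alpha|}/p&&(|\alpha|\le2).
\end{aligned}
$$

*Proof.* Since $h+V$ is Hermitian, a solution of $DZ=Q$ changes its norm along a line by at most $p^{-1}\int\|Q\|\,dz$. The first bound follows from $D(w-\xi)=-V\xi$, Eq. (19), and $\|w\|,\|\tilde w\|\le1$.

Differentiating Eq. (17) in any spatial direction, including $z$, gives

$$
D\,\partial^\alpha w=-\sum_{\beta<\alpha}\binom\alpha\beta\,\partial^{\alpha-\beta}V\,\partial^\beta w.
$$

The right side does not contain $h$, and the initial data vanish. Induction gives the second bound for $w$. Differentiating $D\,\partial_pw=i\partial_zw$ in the same way gives the third. The same equations hold for $\tilde w$, and its data at $z=1$ obey the bounds just proved. ∎

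## IV. Comparison of the two approaches

### A. Comparison at arbitrary coupling and temperature

**Theorem 1.** *There is an absolute constant $C$ such that, for every potential satisfying Eq. (4), all $H_S$, $H_\lambda$, $\sigma$ as in Sec. II A, and all $T>0$,*

$$
\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}\|_\diamond\le C\,\frac{nd^3U_0^2}{\hbar k_BT}=C\,\Gamma_0\,\frac{g^2}{\kappa}.
$$

*Proof.* Define

$$
J^{(1)}=-\operatorname{Im}\langle\nabla Y,\nabla w\rangle,\qquad p_*=\max(1,U^{2/3}).
$$

The integrand of $J^{(1)}$ is supported in $|\mathbf b|,|z|\le1$, so $|J^{(1)}|\le C\gamma^2$ by Lemma 3. Write $1=\theta_{\rm s}^2+\theta_{\rm f}^2$, with the cutoffs supported in $p\le2p_*$ and $p\ge p_*$, respectively. We show that, for each cutoff,

$$
J^{\rm LDL}-J^{\rm CM}-J^{(1)}=O_{\rm av}\big(\gamma^2\min(1,p_*/p)\big). \tag{20}
$$

Since $\int f_*p^2\gamma^2dp=CU^2/T$, the theorem then follows from Lemma 1 and Eq. (8).

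*Slow particles.* By Eq. (10), the norm of $R_0$ restricted to the unit ball is bounded uniformly in $p$ and $h$. For $U$ below a small absolute constant $c_0$, the Born series therefore gives

$$
J^{\rm LDL}=\langle\varphi_0,K\varphi_0\rangle+O(U^2).
$$

Similarly, $\|w-\xi\|\le C\gamma$ gives $J^{\rm CM}=\langle\varphi_0,K\varphi_0\rangle+O(U\gamma)$. Both errors are $O(\gamma^2)$, because here $p\le2$.

For $U\ge c_0$, use Eqs. (15) and (18). If $p\le4p_*$, then $p^3\ell^2=p(1+p)^2\le CU^2$, that is, $p\ell^2\le C\gamma^2$. This proves Eq. (20) for $\theta_{\rm s}$.

*Fast particles: trial functions.* Now $p\ge1$, $U\le p^2$, and $\ell\le2$. Let $\chi(z)$ be smooth, equal to one for $|z|\le2$ and zero for $|z|\ge3$. Define

$$
\varphi=e^{ipz}\big[\xi+\chi(w-\xi)\big],\qquad y=i\chi e^{ipz}Y.
$$

To separate off channels with large energy transfer, put $\Pi=\pi_0(h/p^2)$. Here $0\le\pi_0\le1$ is smooth, equals one on $[-\frac18,\frac18]$, and vanishes outside $[-\frac14,\frac14]$.

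The identity $(H-E)e^{ipz}Z=e^{ipz}(DZ-\frac12\nabla^2Z)$ and Eqs. (17) and (19) give

$$
(H-E)\varphi=r+s,\qquad (H-E)y=K\varphi+r'+s', \tag{21}
$$

where

$$
\begin{aligned}
s&=-ip\chi'e^{ipz}\,\Pi(w-\xi),&
r&=-e^{ipz}\big[\tfrac12\nabla^2(\chi(w-\xi))+ip\chi'(1-\Pi)(w-\xi)\big],\\
s'&=p\chi'e^{ipz}\,\Pi Y,&
r'&=-ie^{ipz}\big[\tfrac12\nabla^2(\chi Y)+ip\chi'(1-\Pi)Y\big].
\end{aligned}
$$

The function $r$ is supported in the cylinder $\mathcal C_+=\{|\mathbf b|\le1,\,-1\le z\le3\}$, and $s$ in its part $z\ge2$. The functions $y$ and $r'$ are supported in $\mathcal C_-=\{|\mathbf b|\le1,\,-3\le z\le1\}$, and $s'$ in its part $z\le-2$.

Where $\chi'\ne0$, both $Z=w-\xi$ and $Z=Y$ satisfy $hZ=ip\,\partial_zZ$. Thus $\|(1-\Pi)Z\|\le8\|hZ\|/p^2\le C\gamma/p$. The same bound holds for the $p$-derivative, by Lemma 3 and $\|\partial_p\Pi\|\le C/p$. Consequently,

$$
r,r'\prec\rho:=\gamma(1+\gamma),\qquad s,s'\prec p\gamma. \tag{22}
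$$

*Fast particles: the remaining sources.* The sources $s$ and $s'$ are not small, but they radiate away from the potential. Put $G=R_0s$ and $G'=R_0^\dagger s'$. We claim that

$$
G\prec\gamma/p^2\ \text{ on }\mathcal C_-,\qquad G'\prec\gamma/p^2\ \text{ on }\mathcal C_+. \tag{23}
$$

On the support of $s$ we have $w-\xi=e^{-ih(z'-1)/p}[w(\mathbf b',1)-\xi]$. In a channel with $|\omega|\le p^2/4$, the integral for $G$ therefore has the phase

$$
p_\omega|\mathbf x-\mathbf x'|+pz'-\omega(z'-1)/p.
$$

For $z\le1$ and $z'\ge2$, its $z'$-derivative is at least $3p/4$, and its higher $z'$-derivatives are $O(p)$. Three integrations by parts in $z'$ gain a factor $p^{-3}$.

The $p$-derivative of the phase is bounded together with its $z'$-derivatives, so the same argument applies to $\partial_pG$. The bound on the $z'$-integral is uniform in $\omega$, and hence holds in operator norm for the corresponding function of $h$. For $G'$, the signs of $p_\omega$ and $z'-z$ are both reversed, and the same lower bound applies. This proves Eq. (23).

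*Fast particles: the error identity.* Put $\tilde r=r-VG=(H-E)(\varphi-G)$. This source is regular, since $G$ lies in channels with $\omega\le p^2/4$. Equations (22) and (23), with $U\le p^2$, give

$$
\tilde r\prec\rho,\qquad r'-VG'\prec\rho,\qquad KG\prec\rho.
$$

The resolvent identities give

$$
\psi-\varphi=-G-R\tilde r,\qquad \langle s',R\tilde r\rangle=\langle G',\tilde r\rangle-\langle VG',R\tilde r\rangle.
$$

Use Eq. (21) to substitute for $K\varphi$, and move $H-E$ from the compactly supported $y$ onto $\psi-\varphi$. Since $\langle y,s\rangle=0$,

$$
\langle K\varphi,\psi-\varphi\rangle=-\langle y,r\rangle+\langle r'+s',G\rangle+\langle G',\tilde r\rangle+\langle r'-VG',R\tilde r\rangle.
$$

Expanding $\langle\psi,K\psi\rangle$ around $\varphi$ now yields the exact identity

$$
\begin{aligned}
J^{\rm LDL}={}&\langle\varphi,K\varphi\rangle-2\operatorname{Re}\langle y,r\rangle\\
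&+2\operatorname{Re}\big[\langle r'+s',G\rangle+\langle G',\tilde r\rangle\big]+\langle G,KG\rangle\\
&+2\operatorname{Re}\langle r'-VG'+KG,R\tilde r\rangle+\langle R\tilde r,KR\tilde r\rangle.
\end{aligned} \tag{24}
$$

The first term is $J^{\rm CM}$. The supports of $y$ and $r$ overlap only in $|z|\le1$, where $\chi=1$. The second term is therefore $\operatorname{Im}\langle Y,\nabla^2w\rangle=J^{(1)}$.

The second line is $O(\rho^2/p)$ by Eqs. (22) and (23). The third line is $O_{\rm av}(\rho^2/p)$ by Lemma 2. Finally, for $p\ge p_*/2$,

$$
\frac{\rho^2}{p}\le2\gamma^2\Big(\frac1p+\frac{U^2}{p^3}\Big)\le C\gamma^2\min\Big(1,\frac{p_*}p\Big).
$$

This proves Eq. (20) for $\theta_{\rm f}$. ∎

Both master equations generate quantum channels. By Duhamel's formula, their evolutions over a time $t$ differ in diamond norm by at most $C\Gamma_0t\,g^2/\kappa$.

The natural scale of the dissipator is $\Gamma_0\min(1,g^2)$. On this scale the error is at most $C\max(1,g^2)/\kappa$. For weak collisions this gives the equivalence of Ref. [5] with an explicit rate. For strong collisions it requires only $g^2\ll\kappa$, which is condition (3).

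### B. The leading difference

In this subsection and the next, $H_S=H_\lambda=0$. Let $W(\mathbf x)$ be the unitary solution of $ip\,\partial_zW=VW$ with $W=1$ for $z\le-1$. Define $\mathcal L^{(1)}$ through its action on Hermitian observables:

$$
\mathcal L^{(1)\dagger}[X]=n\int d^3p\,f(p)\operatorname{tr}_\lambda\Big[\sigma\operatorname{Im}\int_{|z|\le1}d^3x\;\nabla(S^\dagger XSW^\dagger)\cdot\nabla W\Big]. \tag{25}
$$

This expression involves only collision-model quantities. It is an operator version of the first eikonal correction [10,11].

**Theorem 2.** *With $\zeta=\max\{1/\kappa,\,(g^2/\kappa)^{1/3}\}$,*

$$
\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}-\mathcal L^{(1)}\|_\diamond\le C\,\Gamma_0\,\frac{g^2}{\kappa}\;\zeta\ln(2+1/\zeta).
$$

*Proof.* Here $w=W\xi$ and $Y=(XW-WS^\dagger XS)\xi$. The operator $\nabla W^\dagger\cdot X\nabla W$ is Hermitian, so it drops out of $J^{(1)}$. What remains is the matrix element of Eq. (25). The result follows from Eq. (20), because $\zeta=p_*/\sqrt T$ and

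$$
\int f_*\min(1,p_*/p)\,dp\le CT^{-1}\zeta\ln(2+1/\zeta).\qquad∎
$$

Consider a qubit in a gas without internal structure, with $V=Uu(\mathbf x)|1\rangle\langle1|$. The profile $u\ne0$ is real, smooth, and supported in the unit ball. Put

$$
\Phi(\mathbf b,z)=\int_{-\infty}^zu(\mathbf b,z')\,dz',\qquad I(\mathbf b)=\Phi(\mathbf b,\infty),\qquad \nu=p/\sqrt T.
$$

Then $W={\rm diag}(1,e^{-ig\Phi/\nu})$. Substitution into Eq. (25), extended linearly, shows that $|0\rangle\langle1|$ is an eigenoperator with eigenvalue

$$
\frac{inU^2}{2T}M(g),\qquad M(g)=\mathbb E\Big[\nu^{-2}\int d^3x\;e^{-igI/\nu}\,\nabla(I-\Phi)\cdot\nabla\Phi\Big]. \tag{26}
$$

Here $\mathbb E$ is the Maxwell average over speeds and directions, and $\mathbb E[\nu^{-2}]=1$. In particular, $\|\mathcal L^{(1)}\|_\diamond\ge\frac12\Gamma_0(g^2/\kappa)|M(g)|$.

The functions $I-\Phi$ and $\Phi$ integrate $u$ over opposite half-lines. Averaging over their direction gives

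$$
M(0)=\iint\frac{\nabla u(\mathbf x)\cdot\nabla u(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}\,d^3x\,d^3x'=\int u^2\,d^3x>0.
$$

For small $g$ and large $\kappa$, Theorem 2 therefore gives a lower bound of the same order as Eq. (2). Thus the order of Theorem 1 is optimal. The leading discrepancy in this regime is the second-order Lamb shift $-\frac{n}{2k_BT}\int V^2d^3x$.

### C. Range of equivalence for product interactions

Let $V=U_0F\,u(\mathbf x/d)$, with $F$ Hermitian and $u$ as above. Call a straight line *null* if $u$ does not vanish identically on it but integrates to zero along it.

**Theorem 3.**

*(a) Suppose that the null lines have measure zero, as they do whenever $u\ge0$ or $u\le0$. Then, for every fixed $F$ and $\sigma$,*

$$
\frac{\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}\|_\diamond}{\Gamma_0\min(1,g^2)}\to0\qquad\text{as }\ \frac{k_BT}{E_d}\to\infty,\quad\frac{U_0}{k_BT}\to0.
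$$

*(b) Suppose that the null lines have positive measure, and take $F=|1\rangle\langle1|$. For every sufficiently small fixed value of $g^2/\kappa>0$, this ratio stays bounded away from zero as $\kappa\to\infty$.*

*Proof of (b).* Let $g\to\infty$ in Eq. (26). Lines with $I\ne0$ drop out by the Riemann–Lebesgue lemma in the variable $1/\nu$. On the set $\{I=0\}$ we have $\nabla I=0$ almost everywhere. Dominated convergence gives

$$
M(g)\to-\mathbb E\int_{\{I=0\}}|\nabla\Phi|^2\,d^3x.
$$

This limit is strictly negative, since $\partial_z\Phi=u$ and the null lines have positive measure. For large $\kappa$, Theorem 2 then bounds the ratio from below by

$$
\frac{g^2}{\kappa}\big[c-C\zeta\ln(2+1/\zeta)\big],\qquad\zeta=(g^2/\kappa)^{1/3},
$$

with $c>0$. This is positive when $g^2/\kappa$ is small enough.

*Proof of (a).* Theorem 1 covers sequences with bounded $g$, so assume $g\to\infty$. Fix a small $\delta>0$. By Eqs. (15) and (18), a smooth restriction of the speeds to $\delta\le\nu\le1/\delta$ changes each matrix element by $O(\delta^2\Gamma_0)$. It suffices to treat this range and then let $\delta\to0$. In this range $U/p^2\to0$ uniformly.

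For small $\varepsilon$, the classical rays of $\frac12|\mathbf q|^2+\varepsilon u$ that enter with unit velocity along $z$ foliate the slab $|z|\le3$. Indeed, they depend smoothly on $\varepsilon$, are parallel lines at $\varepsilon=0$, and are unperturbed outside a bounded set. The method of characteristics gives smooth solutions $\Theta(\mathbf x,\varepsilon)$ and $\mathcal A(\mathbf x,\varepsilon)$ of

$$
|\nabla\Theta|^2=1-2\varepsilon u,\qquad 2\nabla\Theta\cdot\nabla\mathcal A+\mathcal A\nabla^2\Theta=0,
$$

with $\Theta=z$ and $\mathcal A=1$ when $z\le-1$ or $|\mathbf b|\ge2$. Taylor expansion in $\varepsilon$ gives

$$
\Theta=z-\varepsilon\Phi+O(\varepsilon^2),\qquad\mathcal A=1+O(\varepsilon),
$$

and these expansions may be differentiated.

Let $F=\sum_kF_kP_k$ be the spectral decomposition, with distinct $F_k$. Put $\varphi_k=\mathcal A_ke^{ip\Theta_k}$, where the subscript means $\varepsilon=UF_k/p^2$. This function solves the scalar Schrödinger equation with potential $UF_ku$, up to the residual $-\frac12e^{ip\Theta_k}\nabla^2\mathcal A_k\prec U/p^2$. Use the trial function

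$$
\varphi=\varphi_0+\chi\Big(\sum_k\varphi_kP_k\xi-\varphi_0\Big).
$$

Then $(H-E)\varphi=r+s$ with $r\prec U/p^2$. The term $s$ comes from derivatives of $\chi$ and is supported in $2\le z\le3$, $|\mathbf b|\le2$. It is a sum of smooth amplitudes of size $O(p)$, multiplied by $e^{ipz}$ or $e^{ip\Theta_k}$.

Since $\partial_z\Theta_k\ge\frac12$, the integration by parts used for Eq. (23) gives $G=R_0s\prec p^{-2}$ on the unit ball. Hence $\tilde r=r-VG\prec U/p^2$. From $\psi-\varphi=-G-R\tilde r$, $K\varphi\prec U$, and Lemma 2,

$$
J^{\rm LDL}=\langle\varphi,K\varphi\rangle+O_{\rm av}\big(U/p^2+U^2/p^3\big).
$$

The error contributes $o(\Gamma_0)$.

Green's identity on the slab $|z|\le1$ converts $iU(F_k-F_l)\int u\,\bar\varphi_k\varphi_l\,d^3x$ into a flux through its two faces. This gives

$$
\langle\varphi,K\varphi\rangle=p\sum_{k\ne l}\xi^\dagger P_kXP_l\xi\int_{|\mathbf b|\le2}d^2b\,\big[e^{ip(\Theta_l-\Theta_k)|_{z=1}}-1\big]+o(p). \tag{27}
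$$

The phase equals $g[(F_k-F_l)I/\nu+O(U/T)]$, and the error estimate also holds for two $\nu$-derivatives. By Eq. (18), $J^{\rm CM}$ is the same expression with phase $g(F_k-F_l)I/\nu$ and no error.

If $I(\mathbf b)\ne0$, an integration by parts in $\nu$ shows that the thermal averages of both exponentials tend to zero.

On almost every remaining line, $u$ vanishes identically, by hypothesis. For each direction, $\nabla u$ also vanishes along the line whenever $\mathbf b$ is a density point of the set of such lines. The line is then an exact ray, so $\Theta_k=z$ on it and both exponentials equal one.

Dominated convergence over directions and impact parameters completes the proof, uniformly in $\xi$ and $X$. ∎

Case (b) occurs even for spherical potentials. Take a nonzero smooth function $\mathcal I\ge0$ supported in $(\frac14,1)$, and set

$$
u(\mathbf x)=-\frac1\pi\int_{-\infty}^\infty\mathcal I'(|\mathbf x|^2+t^2)\,dt.
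$$

Polar coordinates in the $(z,t)$ plane give $I(\mathbf b)=\mathcal I(|\mathbf b|^2)$. For $|\mathbf x|<\frac12$, an integration by parts gives

$$
u(\mathbf x)=-\frac1\pi\int_0^\infty\mathcal I(|\mathbf x|^2+t^2)\,t^{-2}dt<0.
$$

Every line with $|\mathbf b|<\frac12$ is therefore null. Hence the exponent $3/4$ in Eq. (3) cannot be increased, even within the class of interactions considered in Ref. [5].

Physically, the straight-line model misses a phase of order $g^2/\kappa$. On an ordinary line this does not matter, since the spread of speeds already randomizes the leading phase. On a null line the leading phase vanishes, and the missing one becomes observable.

### D. Square-well and Gaussian potentials

The two examples of Ref. [5] do not satisfy Eq. (4), but the proof extends to both. In this subsection $g$ is fixed and arbitrary, $\|F\|\le1$, and $\kappa\to\infty$.

Write $V=\tilde V+V_1$, where $\|V\|\le U$ and $\tilde V$ satisfies Eq. (4) with constant $U$. Construct $w$ and $Y$ from $\tilde V$. Equations (21) and (24) remain valid after the replacements

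$$
r\to r+V_1\varphi,\qquad r'\to r'+V_1y-i[V_1,X]\varphi. \tag{28}
$$

Duhamel's formula along each line shows that replacing $\tilde V$ by $V$ changes $J^{\rm CM}$ by at most $2\|V_1\|_{L^1}$.

#### 1. Square-well potential

Suppose that $V_1$ is supported in the unit ball. The argument for slow particles did not use derivatives of $V$ and is unchanged.

For fast particles, $\varphi$, $y$ and their $p$-derivatives are pointwise bounded. The first line of Eq. (24) changes by $O(\|V_1\|_{L^1})$. In the other lines, $\rho$ is replaced by $\rho+\|V_1\|_{L^2}$. Thus, for arbitrary internal Hamiltonians,

$$
\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}\|_\diamond\le Cn\Big(\frac{U^2}T+\|V_1\|_{L^1}+\frac{\|V_1\|_{L^2}^2}{\sqrt T}\Big). \tag{29}
$$

Approximation in $L^2$ shows that the difference is $o(\Gamma_0)$ for every fixed bounded shape of finite range.

For the square well, smooth the edge over a shell of thickness $\delta$. This multiplies the constant in Eq. (4) by $C\delta^{-3}$. The right side of Eq. (29) becomes $C\Gamma_0[g^2\delta^{-6}/\kappa+(g+g^2)\delta]$. Choosing $\delta=\kappa^{-1/7}$ gives

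$$
\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}\|_\diamond=O(\Gamma_0\kappa^{-1/7}).
$$

#### 2. Gaussian potential

Let $V=U_0Fe^{-|\mathbf x|^2/2d^2}$ and $H_S=H_\lambda=0$. In an eigenbasis of $F$ the scattering problem is scalar. Its resolvent has locally uniform boundary values at all positive energies on $L^2$ with weight $(1+|\mathbf x|)^2$, by the limiting absorption principle and the absence of positive eigenvalues [16]. Lemma 2 therefore also holds for sources with Gaussian decay.

Take $Ld$ as the unit of length, with $L^2=160\ln\kappa$. Define $\tilde V$ by cutting off $V$ smoothly between the radii $\frac12$ and $1$. In the new units, for large $\kappa$,

$$
T=\kappa^2L^2,\qquad U=Cg\kappa L^5,\qquad\Gamma_0=n\kappa/L,\qquad\|V_1(\mathbf x)\|\le\tau e^{-|\mathbf x|^2},\quad\tau=\kappa^{-8}.
$$

In the derivation of Eq. (15), the additional vectors $V\varphi$ and $K\varphi$ are supported in $|\mathbf x|\ge\ell$ and satisfy $\prec\tau\ell^{-2}$. They contribute $O_{\rm av}(\tau)$, so Eq. (15) and the estimate for slow particles remain valid.

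For fast particles, Eq. (10) bounds $G$, $G'$ and their $p$-derivatives by $Cp$ everywhere. All additional terms in Eq. (24) are therefore $O_{\rm av}(\tau p^2)$. The total error is at most $Cn(U^2/T+\tau T)$, which gives

$$
\|\mathcal L^{\rm LDL}-\mathcal L^{\rm CM}\|_\diamond=O\big(\Gamma_0\,\kappa^{-1}\ln^{9/2}\kappa\big).
$$

## V. Conclusions

The agreement between the low density limit and the semiclassical collision model does not depend on weak collisions. For smooth potentials of finite range, the full generators differ by at most $Cnd^3U_0^2/(\hbar k_BT)$, whatever the dimensions, level structure, coupling and temperature. The two descriptions are equivalent when $k_BT\gg E_d$ and $U_0\ll(k_BT)^{3/4}E_d^{1/4}$. Both the order of the bound and the exponent $3/4$ are optimal.

For degenerate levels, Eq. (25) gives the leading correction. For product interactions, equivalence extends to all $U_0\ll k_BT$ and all $F$ exactly when almost every line on which the profile is not identically zero has a nonzero integral. This includes every smooth finite-range profile of one sign.

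We have not evaluated the constant $C$, and we do not claim that the rates in Sec. IV D are optimal. The analogue of Theorem 3 for general noncommuting potentials remains open.
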